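\documentclass{article}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{amsthm}

\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\ev}{ev}
\newcommand{\PP}{{\mathbb{P}}}
\newcommand{\CC}{{\mathbb{C}}}
\newcommand{\KK}{{\mathbb{K}}}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{example}[definition]{Example}
\newtheorem{notation}[definition]{Notation}
\newtheorem{remark}[definition]{Remark}
\theoremstyle{plain}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{corollary}[definition]{Corollary}

\begin{document}
\title{\textbf{The structure of large sets of star points}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle {\footnotesize \emph{\textbf{Abstract.---} A star point of a smooth hypersurface is a point whose tangent hyperplane section is a cone with vertex at that point. We classify configurations of star points, in all degrees and all dimensions, up to an absolute number of exceptional points: they lie on a line or on a conic, or they are of Fermat type or of one further type related to Dickson polynomials. We also describe the set of all star points of any smooth hypersurface in $\PP^N$, up to a number of points depending only on $N$. As an application, a smooth plane curve of degree $d$ with more than $d+c$ total inflection points, where $c$ is an absolute constant, has exactly $3d$, $2d$ or $d+d/k$ of them, and we determine its equation. \\ \\
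\indent \textbf{MSC.---} 14J70, 14N20, 14H50, 20F55}}
\\ ${}$

\section{Introduction}

Let $X\subset\PP^N$ be a smooth complex hypersurface of degree $d\geq 3$. Following Cools and Coppens \cite{CC}, we call $P\in X$ a star point if $X\cap T_P(X)$ has multiplicity $d$ at $P$. These are the total inflection points when $X$ is a plane curve, and the Eckardt points when $X$ is a cubic surface.

The central problem of \cite{CC}, and of the work on plane curves that it continues, is to find out which configurations of $e$ points, tangent hyperplanes and cones can occur. For points not lying on each other's tangent hyperplanes, these configurations form a space $\mathcal{V}_{d,e}$. Cools and Coppens bound its dimension from below, treat collinear points, and determine its components for $e=2$ and $e=3$. For large $e$ the equations of $\mathcal{V}_{d,e}$ far outnumber the parameters, so a dimension count gives no information. In this paper we solve the problem for arbitrary $N$, $d$ and $e$, up to an absolute number of exceptional points.

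First we remove the cones and the degree from the problem. The points and hyperplanes alone determine a group generated by complex reflections, the holonomy group. Apart from a linear condition on triples, they come from a smooth hypersurface if and only if this group is finite. The possible cones are given by its invariants (Theorem \ref{thm holonomy}).

Our main result (Theorem \ref{thm main}) provides a constant $c$, independent of $N$ and $d$, with the following property. In every configuration, either all but $c$ of the points lie on a line or on a conic, or the configuration is modelled on the star points of Fermat hypersurfaces, or it lies on two lines. In the last case all but two of its points belong to one of two explicit models. One of these is again of Fermat type. The other comes from a one-parameter family of smooth plane curves with $2d$ total inflection points.

Next we allow star points to lie on each other's tangent hyperplanes. All but $c(N)$ of the star points of $X$ then fall into blocks with independent linear spans. Each block lies on a line, on a conic, on two lines as above, or on the edges of a simplex (Theorem \ref{thm all}). Consequently, if the number of star points exceeds half of that of the Fermat hypersurface by more than $c(N)$, the equation of $X$ splits off an explicit ternary form (Corollary \ref{cor split}).

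For plane curves we obtain a gap theorem (Theorem \ref{thm plane}). If a smooth curve of degree $d$ has $e>d+c$ total inflection points, then
$$e=3d,\qquad e=2d,\qquad\text{or}\qquad e=d+d/k\quad\text{for a divisor $k\geq 3$ of $d$},$$
and in each case we describe the curves. The last series comes from Kneser's theorem on sums of sets, and we show that it occurs for every odd $k$.

The proofs give no numerical values for $c$ and $c(N)$, and we do not classify the boundedly many exceptional points. We also leave open which even $k$ occur. \\

Roots of unity appear in the description of three star points in \cite[Section 7.1]{CC}. For three total inflection points of a plane curve, they have been used to construct Zariski tuples \cite{Shi,ACM}. The reduction of the existence problem to triples and collinear subsets is \cite[Proposition 5.7]{CC}, which extends a result of Vermeulen \cite{Ver}. Theorem \ref{thm holonomy} is a group-theoretic form of these facts.

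The classification rests on two further tools. One is the list of Shephard and Todd \cite{ST}. The other is Evertse's uniform bound for linear equations in roots of unity \cite{Eve}, which we use in the way familiar from Laurent's work on subvarieties of tori \cite{Lau}. The shape of the answer, with a few infinite families and a bounded remainder, resembles the theorem of Green and Tao on sets with few ordinary lines \cite{GT} and the classification of lines forming rational angles \cite{KKPR}. \\

Section \ref{section holonomy} introduces the holonomy group and Section \ref{section models} presents the models. Section \ref{section span} deals with configurations having a large linear span. In Section \ref{section limits} we fix $N$, let the number of points tend to infinity and determine the possible limits. The classification is completed in Section \ref{section conf} and applied to plane curves in Section \ref{section plane}.

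\section{Definitions and the holonomy group} \label{section holonomy}

Throughout, $N\geq 2$, $d\geq 3$ and $\PP^N=\PP(V)$ with $V=\CC^{N+1}$.

\begin{notation}
A \textit{flag} is a pair $x=(P_x,\Pi_x)$ consisting of a point and a hyperplane through it. We represent it by a vector $p_x\in V$ and a linear form $l_x$, and we put $a_{xy}=l_x(p_y)$. A set of flags is \textit{separated} if $a_{xy}\neq 0$ for all $x\neq y$ in it. A \textit{configuration} is a finite separated set. Words like collinear, coplanar and span refer to the points $P_x$.

A \textit{star flag} of $X$ consists of a star point and its tangent hyperplane. Put $W_x=\ker l_x/\CC p_x$. If $x$ is a star flag of a smooth hypersurface $Z(F)$, then $F$ induces a form $h_x$ on $W_x$. This form is nonsingular \cite[Lemma 2.4]{CC}; for $N=2$ this just means $h_x\neq 0$.
\end{notation}

The group $\Aut(h)$ of linear maps fixing a nonsingular form $h$ of degree $d\geq 3$ is finite. Indeed, the partial derivatives of $h$ form a regular sequence of degree at least two, so they have no linear syzygy and the Lie algebra of $\Aut(h)$ is zero.

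\begin{lemma}\label{lem incident}
Let $X=Z(F)$ be smooth.
\begin{enumerate}
\item[(i)] For distinct star flags $x,y$, we have $a_{xy}=0$ if and only if the line $P_xP_y$ lies on $X$. In particular, this condition is symmetric.
\item[(ii)] If $a_{xy}=0$ for all $x,y$ in a set of star flags, then its points are linearly independent.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (i) holds because $X\cap\Pi_x$ is the union of $P_x$ and the lines of $X$ through $P_x$.

For (ii), let $\Lambda\subset V$ be the span of the $p_x$. Choose a basis $p_1,\ldots,p_r$ among them, with coordinates $s_i$. The map $\omega=dF|_\Lambda:\Lambda\to V^*$ vanishes only at the origin. The derivative $\partial_{p_x}F$ is divisible by $l_x$, and $l_x|_\Lambda=0$, so $\partial_{p_x}\omega$ takes values in $\CC l_x$. By Euler's formula, $\omega=\sum g_il_i$ for some forms $g_i$. Since $\omega$ has no zero on $\PP(\Lambda)=\PP^{r-1}$, the forms $l_1,\ldots,l_r$ are independent. Hence $\partial_jg_i=0$ for $j\neq i$, and $\omega=\sum c_is_i^{d-1}l_i$ with all $c_i\neq 0$. As $d\geq 3$, the values of $\partial_p\omega$ lie on one line only if $p$ is a multiple of some $p_i$.
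\end{proof}

Let $S$ be a configuration. For $x\neq y$ in $S$, the space $\ker l_x\cap\ker l_y$ maps isomorphically onto both $W_x$ and $W_y$. This gives an isomorphism $\tau_{yx}:W_x\to W_y$ with inverse $\tau_{xy}$.

\begin{definition}
Fix $o\in S$. The \textit{holonomy group} $G\subset\GL(W_o)$ is generated by the maps $R_{xy}=\tau_{oy}\tau_{yx}\tau_{xo}$. It consists of the composites of the maps $\tau$ along all closed paths at $o$, so up to conjugation it does not depend on $o$. We call $S$ \textit{admissible} if $G$ is finite and
\begin{enumerate}
\item[(P)] any three flags of $S$ whose hyperplanes lie in a pencil are collinear.
\end{enumerate}
\end{definition}

Write $V=\CC\oplus W\oplus\CC$ with $p_o=(1,0,0)$ and $l_o(z,v,s)=s$, so that $W=W_o$. For $x\neq o$ we normalize $a_{ox}=a_{xo}=1$. Then
$$p_x=(z_x,v_x,1),\qquad l_x(z,v,s)=z-sz_x+\varphi_x(v-sv_x)$$
for some $\varphi_x\in W^*$. One can choose the decomposition so that $z_x$, $v_x$ and $\varphi_x$ vanish for one given $x$. We have
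\begin{equation}\label{eq a}
a_{xy}=z_y-z_x+\varphi_x(v_y-v_x),
\end{equation}
and therefore
\begin{equation}\label{eq three}
a_{xy}+a_{yw}-a_{xw}=(\varphi_y-\varphi_x)(v_w-v_y).
\end{equation}
Represent $v\in W$ by $(-\varphi_x(v),v,0)\in\ker l_o\cap\ker l_x$ and put $\lambda=(\varphi_y-\varphi_x)(v)/a_{yx}$. Subtracting $\lambda p_x$ moves this vector into $\ker l_y$. Adding $\lambda p_y$ then moves it back into $\ker l_o$. So
\begin{equation}\label{eq R}
R_{xy}(v)=v-\frac{(\varphi_y-\varphi_x)(v)}{a_{yx}}\,(v_x-v_y).
\end{equation}
Here $v_x=v_y$ means that $o,x,y$ are collinear, and $\varphi_x=\varphi_y$ means that their hyperplanes lie in a pencil. The \textit{triple ratio}
$$t(x,y,w)=-\frac{a_{xy}a_{yw}a_{wx}}{a_{yx}a_{wy}a_{xw}}$$
is independent of all scalings. It is invariant under cyclic permutations and is inverted by transpositions. From \eqref{eq three} with $w=x$ and from the definition, we get
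\begin{equation}\label{eq cocycle}
\begin{gathered}
\det R_{xy}=-a_{xy}/a_{yx}=t(o,x,y),\\
t(x,y,w)=t(o,x,y)\,t(o,y,w)\,t(o,w,x).
\end{gathered}
\end{equation}

\begin{theorem}\label{thm holonomy}
Let $S$ be a configuration of $e$ flags, let $o\in S$ and let $h$ be a nonsingular form of degree $d$ on $W_o$. The following are equivalent.
\begin{enumerate}
\item[(i)] There is a form $F$ of degree $d$ on $V$ whose restriction to each $\ker l_x$ comes from a form $h_x$ on $W_x$, with $h_o=h$.
\item[(ii)] $S$ is admissible and $h$ is $G$-invariant.
\end{enumerate}
In that case all $h_x$ are nonsingular, and $F$ is unique up to adding a multiple of $\prod l_x$. Thus $F$ is unique if $e>d$. If $e\leq d$, a general such $F$ is nonsingular.
\end{theorem}

\begin{proof}
Assume (i). Restriction to $\ker l_x\cap \ker l_y$ gives $h_y\circ\tau_{yx}=h_x$. So $G\subset\Aut(h)$ is finite, and the $h_x$ are nonsingular and determined by $h$. This gives the uniqueness.

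Condition (P) is found in \cite[Section 7.1.3]{CC}; here is a short argument. Changing the base flag, call the three flags $o,x,y$. Take coordinates in which $z_x$, $v_x$, $\varphi_x$ vanish, so that $\varphi_y=0$ as well. Then $F=h_o(v)+zsg$ for some form $g$. The derivative $\partial_{p_y}F$ vanishes on $\ker l_y$, which contains $\{z=s=0\}$. Hence $\partial_{v_y}h_o=0$, so $v_y=0$.

Now assume (ii) and put $h_x=h\circ\tau_{ox}$. Since $h$ is invariant, $h_x$ and $h_y$ agree on $\ker l_x\cap\ker l_y$. The tuple $(h_x)$ lies in the normalization of $A=\CC[V]/(\prod l_x)$. As $A$ is reduced and Cohen--Macaulay, it suffices to show that the tuple lies in $A_{\mathfrak p}$ for each prime $\mathfrak p$ of height one. This is clear unless $\mathfrak p$ defines a space $M=\ker l_x\cap\ker l_y$. By (P), the vectors $p_w$ with $M\subset\ker l_w$ span a two-dimensional space $\Lambda$. We have $V=\Lambda\oplus M$ and $\ker l_w=\CC p_w\oplus M$. So the pullback of $h_x|_M$ under the projection $V\to M$ restricts to $h_w$ for all these $w$, as required.

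Finally, let $e\leq d$ and consider the linear system spanned by $F$ and the multiples of $\prod l_x$, as in \cite[Theorem 2.10]{CC}. Its base locus is the union of the cones $Z(F)\cap\Pi_x$. A general member is smooth along these cones away from the vertices, because the cones are. It is smooth at each $P_x$ because $Z(\prod l_x)$ is. Bertini's theorem finishes the proof.
\end{proof}

\begin{remark}\label{rem realize}
In the language of \cite{CC}, the suited tuples in $\mathcal{P}_d^{e,0}$ correspond to ordered admissible configurations together with a nonsingular invariant of degree $d$, taken up to a scalar. For $e=3$, this explains the conditions $t^d=1$ or $t^{d-1}=1$ of \cite[Section 7.1]{CC}: these are the possible eigenvalues of a reflection fixing a nonsingular form.

If $|G|$ divides $d$, the invariants of degree $d$ have no common zero in $\PP(W_o)$, so a general one is nonsingular. Taking $d\geq e$, we see that \textit{a configuration is admissible if and only if it consists of star flags of some smooth hypersurface of degree at least three.}
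\end{remark}

A \textit{reflection} is a linear map $R$ of finite order such that $R-1$ has rank one. The nonzero vectors in the image of $R-1$ are its \textit{roots}, and the kernel of $R-1$ is its \textit{mirror}. A finite group preserves a Hermitian inner product, so within such a group the root line and the mirror determine each other.

\begin{lemma}\label{lem basic}
Let $S$ be admissible.
\begin{enumerate}
\item[(i)] Every triple ratio is a root of unity, and it equals $1$ exactly for collinear triples. If $v_x\neq v_y$, then $R_{xy}$ is a reflection with root $v_x-v_y$.
\item[(ii)] Assume $S$ is not collinear. Let $E$ be the span of the $p_x$ and let $K=\bigcap\ker l_x$. Then $V=E\oplus K$. The flags $(P_x,\Pi_x\cap\PP(E))$ form an admissible configuration in $\PP(E)$ with irreducible holonomy group.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (i) follows from (P), \eqref{eq R} and \eqref{eq cocycle}.

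For (ii), put one flag at the origin of the coordinates and let $W_1$ be the span of the $v_x$. This is the span of the roots of the generators of $G$, so $W=W_1\oplus W^G$. The space $W^G$ is the common kernel of the $\varphi_x-\varphi_y$ with $v_x\neq v_y$. Since the $v_x$ take at least two values, it is the common kernel of all $\varphi_x$. Thus $E=\CC\oplus W_1\oplus\CC$ and $K=W^G$.

If $W_1=W'\oplus W''$ is a $G$-stable decomposition, every difference $v_x-v_y$ lies in $W'\cup W''$. This forces all the $v_x$ into one of the two summands, so the other one is zero.
\end{proof}

We call the configuration in (ii) the \textit{trace} of $S$ on its span. By (ii), a non-collinear admissible configuration in $\PP^N$ is determined up to projective equivalence by its matrix $(a_{xy})$. We always consider this matrix up to rescaling its rows and columns.

\section{Model configurations} \label{section models}

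\begin{example}[Lines and conics]\label{ex conic}
Collinear configurations are admissible, with trivial holonomy. A \textit{conic configuration} consists of points of a smooth conic, with hyperplanes that cut the plane of the conic in the tangent lines. Its matrix can be taken symmetric, so all triple ratios equal $-1$.

A smooth hypersurface $Z(F)$ of degree $d$ has at most $d$ star flags in a configuration of either kind. For a line this follows from Lemma \ref{lem incident}(i). For a conic $Z(q)\subset\PP(E)$, the group $G$ acts on $W=\CC\oplus K$ by $(\rho,w)\mapsto(\pm\rho,w)$, so $h_o=\Phi(\rho^2,w)$. Scale $q$ so that it induces $\rho^2$. If there were more than $d$ flags, uniqueness would give $F=\Phi(q,w)$, and $\Aut(F)$ would be infinite.
\end{example}

\begin{example}[Fermat configurations]\label{ex Fermat}
Given a basis $e_i$ with dual coordinates $X_i$, a \textit{Fermat flag} on the edge $\{i,j\}$ is a flag
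$$(\zeta e_i+e_j,\ X_i-\zeta X_j),\qquad \zeta\in\CC^*.$$
A \textit{Fermat configuration} is a configuration of such flags. Being separated, it uses edges that meet pairwise. So these edges have a common vertex, or they form a triangle.

Suppose the edges are of the form $\{0,i\}$ and all $\zeta$ are roots of unity. The coordinates other than $X_0$ and $X_i$ are coordinates on $W_x$. In them, the maps $\tau_{yx}$ are monomial matrices whose entries are roots of unity. Condition (P) is clear, so the configuration is admissible.

In $\PP^2$, take indices modulo $3$. A Fermat configuration is given by sets $A_0,A_1,A_2\subset\CC^*$, with flags $(ae_i+e_{i+1},X_i-aX_{i+1})$ for $a\in A_i$. For $a,a'\in A_i$ and a flag on another side, the triple ratio is $(a'/a)^{\pm 1}$. For $(a,b,c)\in A_0\times A_1\times A_2$ it is $(abc)^2$. These three points are collinear if and only if $abc=-1$, and the three lines are concurrent if and only if $abc=1$. So (P) says that $1\notin A_0A_1A_2$.

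Assume that $A_0,A_1\neq\emptyset$ and that all triple ratios are $m$th roots of unity. Then the $m$th power map is constant on each $A_i$, with values $\alpha,\beta,\gamma$ respectively. If $A_2\neq\emptyset$, then $\alpha\beta\gamma=\pm1$. When $A_2=\emptyset$ or $\alpha\beta\gamma=-1$, each line of the configuration meets the Fermat curve
\begin{equation}\label{eq Fermat}
X_0^m-\alpha X_1^m+\alpha\beta X_2^m=0
\end{equation}
only in its marked point. When $\alpha\beta\gamma=1$, we call the configuration \textit{twisted} in degree $m$.
\end{example}

\begin{example}[Dickson configurations]\label{ex Dickson}
Identify $\CC^3$ with the space of polynomials of degree at most two in $s$, and let $\ev_a$ be evaluation at $a$. The \textit{Dickson flags} are
$$(s-a,\ \ev_a)\qquad\text{and}\qquad(s(s-b),\ \ev_b),\qquad a,b\in\CC^*.$$
Their lines are tangent to the discriminant conic, and their points lie on two further tangent lines. A \textit{Dickson configuration} is given by disjoint sets $A$ and $B$ of values for $a$ and $b$. No three of its lines are concurrent. One computes $t(a,a',b)=a'/a$ and $t(b,b',a)=b/b'$. So if $A,B\neq\emptyset$ and all triple ratios are $m$th roots of unity, then $a^m=\alpha$ on $A$ and $b^m=\beta$ on $B$, for some constants $\alpha$ and $\beta$.

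Write $X_0s^2-X_1s+X_2=X_0(s-s_1)(s-s_2)$. Then $D_m=X_0^m(s_1^m+s_2^m)$ is a form of degree $m$ in $X_0,X_1,X_2$, the Dickson polynomial. Put
\begin{equation}\label{eq Dickson}
f=X_2^m-\alpha D_m+\alpha\beta X_0^m .
\end{equation}
On the line $s_1=a$ it equals $\alpha(\beta-\alpha)X_0^m$. On the line $s_1=b$ it equals $(\beta-\alpha)(X_0s_2)^m$. So if $\alpha\neq\beta$, each line of the configuration meets $Z(f)$ only in its marked point. Note that $\alpha\neq\beta$ as soon as $|A|+|B|>m$.

For $\alpha\neq\beta$ we call $Z(f)$ a \textit{Dickson curve}. It is smooth. Indeed, the curve $U_1U_2-\alpha(U_1+U_2)+\alpha\beta=0$ in $\PP^1\times\PP^1$ is smooth, meets the four lines $U_i\in\{0,\infty\}$ transversally and avoids their intersection points. So its pullback under $U_i=s_i^m$ is smooth, and this is also the pullback of $Z(f)$ to $\PP^1\times\PP^1$.
\end{example}

\section{Configurations with a large span} \label{section span}

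We use the theorem of Shephard and Todd \cite{ST} in the following form. A finite group generated by reflections is a product of irreducible ones. An irreducible one is of one of two kinds.
\begin{itemize}
\item It is one of $34$ \textit{exceptional} groups. These have dimension at most $8$, and their reflections have order at most $5$.
\item It is \textit{monomial}: a group $G(m,p,n)$ acting on $\CC^n$, or a symmetric group acting on the hyperplane $\sum X_i=0$ of $\CC^{n}$. Each reflection is then either diagonal, or the unitary reflection of order two with root $e_i-\zeta e_j$, where $\zeta$ is a root of unity.
\end{itemize}

\begin{proposition}\label{prop span}
Let $S$ be admissible. Assume that its span has projective dimension at least $10$, or that its span has projective dimension at least $3$ and $S$ contains six collinear flags. Then $S$ has the matrix of a Fermat configuration whose edges have a common vertex.
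\end{proposition}

\begin{proof}
By Lemma \ref{lem basic}, we may assume that $S$ spans $\PP^N$, so $G$ is irreducible on $W$ and $\dim W=N-1$. We first show that $G$ is monomial and that there are vectors $u_x\in\CC^n$ for $x\neq o$, each on a coordinate axis, with $u_x-u_y=v_x-v_y$.

If $N\geq 10$, then $G$ is monomial and each $v_x-v_y$ has at most two nonzero coordinates. Arrange that one $v_x$ is zero. If no $v_x$ has two nonzero coordinates, take $u_x=v_x$. Otherwise, the supports of size two meet pairwise, and each contains every support of size one. Together they cover more than three indices, so they have a common index $i$. Two vectors with different supports of size two have the same $i$th coordinate. So this coordinate has a single value $\lambda$ on all vectors with support of size two, and we take $u_x=v_x-\lambda e_i$. At least three axes contain a nonzero $u_x$.

In the second case, take $o$ among the six collinear flags and let $v_x=0$ for the other five. If $v_y\neq0$, the five reflections $R_{xy}$ have the same root $v_y$. By \eqref{eq cocycle} and Lemma \ref{lem basic}(i), their determinants are distinct and different from $1$. So $v_y$ is a root of a reflection of order at least six. Hence $G$ is monomial and $v_y$ lies on an axis. We take $u_y=v_y$. At least two axes are used.

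Call $w\neq o$ \textit{central} if $u_w=0$. In both cases, either three axes are used, or two axes are used and there is a central flag. For non-central $x$, write $u_x=c_xe_{i(x)}$. For $x,y$ on different axes, $c_x/c_y$ is a root of unity. After rescaling we may therefore assume that $|c_x|=1$ for all $x$. Let $u^*$ denote the linear form $\langle\,\cdot\,,u\rangle$. For $x,y$ on different axes, \eqref{eq R} and \eqref{eq cocycle} give
\begin{equation}\label{eq phi}
a_{xy}=a_{yx},\qquad \varphi_y-\varphi_x=a_{xy}(u_x-u_y)^*\ \text{ on } W.
\end{equation}

We claim that these numbers $a_{xy}$ are all equal. Adding the equations \eqref{eq phi} for three flags on three different axes shows that their three coefficients agree. This proves the claim if three axes are used. If $w$ is central, then $R_{xw}$ is diagonal, so $\varphi_w-\varphi_x=\lambda_xu_x^*$. Comparison with \eqref{eq phi} gives $\lambda_x=\lambda_y=a_{xy}$, which again proves the claim. Rescaling the coordinate $z$, we make the common value equal to $1$.

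Let $x,x'$ lie on one axis and $y$ on another. By \eqref{eq three},
$$2-a_{xx'}=(u_x-u_y)^*(u_{x'}-u_y)=c_{x'}/c_x+1,$$
so $a_{xx'}=1-c_{x'}/c_x$. Now let $w,w'$ be central. Apply \eqref{eq three} to the triples $(x,y,w)$, $(x,w,x)$ and $(x,w,w')$. We find that $\alpha_w=a_{xw}$ does not depend on the non-central flag $x$, that $a_{wx}=1-\alpha_w$, and that $a_{ww'}=\alpha_{w'}-\alpha_w$.

Divide $p_w$ by $\alpha_w$ and $l_w$ by $1-\alpha_w$. Put $c_w=1-1/\alpha_w$ and $c_o=1$, and assign to $o$ and to all central flags one new index $i$. Then for all $x,y\in S$,
$$a_{xy}=\begin{cases}1-c_y/c_x&\text{if } i(x)=i(y),\\ 1&\text{otherwise.}\end{cases}$$
This is the matrix of the Fermat flags $(e_0+c_xe_{i(x)},\ X_0-c_x^{-1}X_{i(x)})$.
\end{proof}

In bounded dimension we need only the following consequence of the list.

\begin{lemma}\label{lem roots}
For every finite group $G\subset\GL_n(\CC)$ there are lines and planes through the origin, in number bounded in terms of $n$, and coordinates $(\xi,\eta)$ on each plane, with the following property. Let $R\in G$ be a reflection whose root lies on none of the lines. Then $R$ has order two and its root lies in exactly one of the planes. Moreover, $\xi/\eta$ is a root of unity at the root, and $R$ preserves the quadratic form $\xi\eta$ on that plane.
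\end{lemma}

\begin{proof}
Decompose the subgroup generated by the reflections. For each factor $G(m,p,k)$, take the coordinate axes and coordinate planes. For the exceptional and symmetric factors, take all root lines.
\end{proof}

\section{Limits of sets of star points} \label{section limits}

Fix $N$. Let $X_n\subset\PP^N$ be a sequence of smooth hypersurfaces of arbitrary degrees at least three, and let $S_n$ be a set of star flags of $X_n$. Fix a non-principal ultrafilter. Let $\KK$ be the ultrapower of $\CC$, which is an algebraically closed field, and let $\mu\subset\KK^*$ be the ultrapower of the group of roots of unity. The ultraproduct $S$ of the $S_n$ is a set of flags in $\PP^N(\KK)$. In this section, all varieties and Zariski closures are taken over $\KK$.

By \L o\'s's theorem, our results on boundedly many flags hold in $S$, with $\mu$ in place of the roots of unity. In particular, Lemma \ref{lem basic} applies to finite separated subsets. The decomposition $V=E\oplus K$ holds for infinite ones too, since $E$ and $K$ are already defined by a finite subset. Applying Lemma \ref{lem roots} to the groups $\Aut(h_o)$, we get for each $o\in S$ finitely many \textit{special} lines and planes in $W_o$. They serve for all reflections $R_{xy}$ with $\{o,x,y\}\subset S$ separated.

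Evertse \cite{Eve} proved that for $c_1,\ldots,c_k\in\CC^*$, the equation $\sum c_i\zeta_i=1$ has at most $(k+1)^{3(k+1)^2}$ solutions in roots of unity with no vanishing subsum. The bound does not depend on the coefficients, so it also holds for $c_i\in\KK^*$ and $\zeta_i\in\mu$.

\begin{lemma}\label{lem units}
Let $Z$ be an irreducible projective variety and $T\subset Z$ a dense subset. Let $\mathcal U$ be a set of nonzero rational functions on $Z$. Assume that each $u\in\mathcal U$ takes values in $\mu$ on $T$ outside some proper closed subset of $Z$.
\begin{enumerate}
\item[(i)] Any $\dim Z+1$ elements of $\mathcal U$ are multiplicatively dependent modulo constants.
\item[(ii)] If the elements of $\mathcal U$ are quotients of forms of bounded degree, then there are only finitely many of them up to constant factors.
\end{enumerate}
\end{lemma}

\begin{proof}
The functions in (i) are algebraically dependent. Take a linear relation between distinct monomials $M_1,M_2,\ldots$ in them with as few terms as possible. No proper subsum vanishes identically. By Evertse's theorem, $M_1/M_2$ takes finitely many values on a dense set, so it is constant.

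By (i), the divisors of the elements of $\mathcal U$ on the normalization of $Z$ span a finite-dimensional $\mathbb{Q}$-vector space. So they are supported on a fixed finite set of prime divisors. In case (ii) their multiplicities are bounded, and only finitely many divisors occur.
\end{proof}

\begin{definition}
A \textit{branch} is an infinite separated subset of $S$ whose closure in the flag variety is irreducible.
\end{definition}

If a dense subset of an irreducible variety is divided into finitely many parts, then one of the parts is dense. We use this together with Lemma \ref{lem units}(ii).

\begin{lemma}\label{lem plane}
Let $T_1,T_2$ be branches, possibly equal, with closures $Z_1,Z_2$ and with separated union. Let $o\in T_1$. Consider the differences $v_x-v_y$ with $x\in T_1\setminus\{o\}$ and $y\in T_2\setminus\{o\}$. Either they lie on one line through the origin, or they lie in a special plane. In the second case, for $y$ in a dense subset of $T_2$, the functions
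$$w_y(x)=\frac{\xi(v_x-v_y)}{\eta(v_x-v_y)}$$
on $Z_1$ are nonzero constant multiples of each other.
\end{lemma}

\begin{proof}
Each difference lies on a special line or plane, and $Z_1\times Z_2$ is irreducible. So if they do not lie on one line, they lie in one special plane, and the general difference is on no special line. For general $y$, the function $w_y$ then takes values in $\mu$ at the general points of $T_1$. Now apply Lemma \ref{lem units}(ii).
\end{proof}

In the second case, after a translation, all $v_x$ and $v_y$ lie in the plane. We then write $\xi_x,\eta_x$ for the coordinates of $v_x$.

\begin{proposition}\label{prop branch}
A branch $T$ is collinear, or its points lie on a smooth conic and its hyperplanes cut the plane of the conic in the tangent lines.
\end{proposition}

\begin{proof}
Let $Z$ be the closure of $T$ and fix $o\in T$. By Lemma \ref{lem units}(ii), the functions $t(o,\cdot,y)$ on $Z$ are proportional for $y$ in a dense subset of $T$. For $y,y'$ in this subset, \eqref{eq cocycle} shows that $t(x,y,y')$ does not depend on $x$. So the rational function $t$ on $Z^3$ is independent of its first argument. By its symmetries it is constant and equal to $\pm1$. If $t=1$, then $T$ is collinear.

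Assume $t=-1$. Then $a_{xy}=a_{yx}$, and the $v_x$ are distinct. Suppose first that they lie on an affine line, so that the span $E$ of the $p_x$ has dimension three. The symmetric matrix $(a_{xy})$ defines a symmetric bilinear form on $E$, for which $p_x$ is isotropic with polar $l_x|_E$. Three flags have Gram determinant $2a_{xy}a_{yw}a_{wx}\neq0$, so the form is nondegenerate. This gives the conic.

Suppose now that the $v_x$ do not lie on an affine line. Lemma \ref{lem plane} gives $y\neq y'$ and $\lambda\neq0$ such that
$$(\xi_x-\xi_y)(\eta_x-\eta_{y'})=\lambda(\eta_x-\eta_y)(\xi_x-\xi_{y'})$$
for all $x\in T\setminus\{o\}$. This relation is nontrivial because $v_y\neq v_{y'}$. It is not linear, so it expresses $\xi_x\eta_x$ as an affine function of $v_x$.

Let $q=\xi\eta$ and let $B$ be the symmetric bilinear form with $B(v,v)=2q(v)$. For general $x,y\in T$, the map $R_{xy}$ acts on the plane as the orthogonal reflection in $v_x-v_y$. By \eqref{eq R}, on this plane we have
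$$\varphi_y-\varphi_x=\kappa_{xy}B(v_x-v_y,\cdot\,),\qquad\text{where }\kappa_{xy}=a_{yx}/q(v_x-v_y).$$
Adding these equations for three general flags shows that their three coefficients agree. So $\kappa$ is constant. Fixing $y$ and using \eqref{eq a}, we see that $z_x-\kappa\xi_x\eta_x$ is an affine function of $v_x$. Hence so is $z_x$. This means that the points of $T\setminus\{o\}$ lie on a hyperplane not containing $P_o$. But $T\setminus\{o\}$ is dense in $Z$, a contradiction.
\end{proof}

The line or conic in this proposition is called the \textit{support} of the branch, and also of its closure.

\begin{proposition}\label{prop coplanar}
Let $S'\subset S$ be separated and coplanar. Assume that it has infinitely many points on a line $L$ and infinitely many points off $L$. Then its trace on the plane satisfies one of the following.
\begin{enumerate}
\item[(i)] It consists of Fermat flags for some basis.
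\item[(ii)] Its points lie on two lines. All but at most two of its flags are Fermat flags on these lines, or all but at most two are Dickson flags on these lines.
\end{enumerate}
\end{proposition}

\begin{proof}
We work in the plane. Let $T\subset S'$ be the set of flags with point on $L$. For $y\in S'\setminus T$, let $q_y$ represent the point $Q_y=\Pi_y\cap L$. Define a rational function on the dual plane by $u_y(l)=l(p_y)/l(q_y)$.

If $L=Z(X_2)$, then for $x\in T$ with $l_x=\sum\lambda_iX_i$ we can take $p_x=(\lambda_1,-\lambda_0,0)$, and we can choose $q_y$ in the same way. Then $a_{xx'}=-a_{x'x}$ and $a_{yx}=-l_x(q_y)$. This gives
$$t(x,x',y)=u_y(l_{x'})/u_y(l_x)\qquad\text{for }x,x'\in T.$$
So, after scaling, $u_y$ maps the lines $\Pi_x$ with $x\in T$ injectively into $\mu$.

Let $\Gamma$ be a positive-dimensional component of the closure of this set of lines. By Lemma \ref{lem units}(ii), there are $y\neq y'$ such that $u_y$ and $u_{y'}$ are proportional on $\Gamma$. After rescaling, the quadratic form
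\begin{equation}\label{eq quadric}
p_yq_{y'}-p_{y'}q_y
\end{equation}
on the dual plane vanishes on $\Gamma$. It is nonzero, since $P_y$ differs from $P_{y'}$ and from $Q_y$. It also vanishes at $L$. So $\Gamma$ is a line, or a smooth conic passing through the point $L$ of the dual plane. By Lemma \ref{lem units}(i), the divisors of all the $u_y$ on $\Gamma$ are nonzero rational multiples of each other.

\textit{Case I: $\Gamma$ is a line.} It is the pencil of lines through a point $E_2\notin L$. On it, $u_y$ has degree one, with zero $E_2P_y$ and pole $E_2Q_y$. This unordered pair of lines does not depend on $y$. Let the two lines meet $L$ in $E_0$ and $E_1$. Then every $y\notin T$ has its point on one of the sides $E_2E_0$, $E_2E_1$, and its line passes through the opposite vertex. So it is a Fermat flag for this triangle.

We may assume that $L'=E_1E_2$ contains infinitely many of the points. Repeat the argument with $L'$ and the pencil through $E_0$. The flags of $T$ with line in $\Gamma$ show that we get the same triangle. Hence every flag with point off $L'$ is a Fermat flag too. The only possible exception is a flag with point $E_1$. If it is present, no flag has its point on $E_0E_2$, because the line of such a flag would pass through $E_1$. So (i) or (ii) holds.

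\textit{Case II: $\Gamma$ is a conic.} Identify the plane with the polynomials of degree at most two, so that $\Gamma=\{\ev_a\}$ and $L$ corresponds to $a=\infty$. Then $u_y(a)=p_y(a)/q_y(a)$ with $\deg p_y=2$ and $\deg q_y\leq1$. For the flag $y$ in \eqref{eq quadric}, the polynomials $p_y$ and $q_y$ have a common factor, since $p_y$ does not divide $p_{y'}$. So this $u_y$ is a polynomial of degree one. After translating $s$, it is a multiple of $a$.

Now every $u_y$ is a multiple of $a$ or of $a^2$. In the first case $q_y=s-b$ and $p_y=s(s-b)$, up to scalars. In the second case $q_y=1$ and $p_y=s^2$. All these points lie on the line $L'=Z(\ev_0)$. The value $b=0$ would give $\Pi_y=L'$, which is impossible in a separated set. So the flags with point off $L$ are Dickson flags, except perhaps the flag with point $s^2$ and line $\langle1,s^2\rangle$.

The substitution $s\mapsto1/s$ exchanges $L$ and $L'$, and it exchanges the two kinds of Dickson flags. Repeat the argument with $L'$ and the same conic $\Gamma$, using the flags $(s-a,\ev_a)$ of $T$ to fix the divisor. It shows that the flags with point off $L'$ are Dickson flags, except perhaps the flag with point $1$ and line $\langle1,s^2\rangle$. The two exceptional flags have the same line, so at most one occurs. There may also be a flag with point $L\cap L'$. This gives (ii).
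\end{proof}

\begin{proposition}\label{prop two}
Let $T_1,T_2$ be branches with separated union and different supports. Then the supports are two coplanar lines.
\end{proposition}

\begin{proof}
Suppose $T_1$ is collinear. Take $o,x,x'\in T_1$, with $v_x=v_{x'}=0$. For $y\in T_2$ with point off the support of $T_1$, the numbers $t(o,x,y)$ and $t(o,x',y)$ are distinct. So one of $R_{xy}$, $R_{x'y}$ does not have order two, and $v_y$ lies on a special line. By irreducibility this line can be taken independent of $y$, so $T_1\cup T_2$ is coplanar. By Proposition \ref{prop coplanar}, the support of $T_2$ is a line.

It remains to exclude two conics $C_1\neq C_2$. Suppose they lie in the same plane and fix $o\in T_1$. For $y\in T_2$, the function $t(o,\cdot,y)$ is the function on $C_1$ obtained by dividing an equation of the polar line of $P_y$ by $l_y$. Assume that $P_y\notin C_1$ and that $\Pi_y$ is not tangent to $C_1$, which excludes finitely many $y$. Then there is no cancellation, and the zeros of the function determine $P_y$. This contradicts Lemma \ref{lem units}(ii).

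If the planes are different, choose $o\in T_1$ outside the plane of $C_2$. The $v_x$ with $x\in T_1$ form an infinite subset of an affine line $\Delta$. The $v_y$ with $y\in T_2$ form an infinite subset of a smooth conic. So the second case of Lemma \ref{lem plane} holds. We may assume that $\xi$ is not constant on $\Delta$. If $v_y\notin\Delta$, then $w_y$ is a nonconstant fractional linear function on $\Delta$, and its zero determines $\xi_y$. Hence infinitely many $v_y$ lie on one line $\xi=\text{const}$, a contradiction.
\end{proof}

\section{The classification} \label{section conf}

We can now prove the main result. By Remark \ref{rem realize}, it is a statement about all sets of star points on smooth hypersurfaces in which no point lies on the tangent hyperplane of another.

\begin{theorem}\label{thm main}
There is an absolute constant $c$ such that every admissible configuration $S$, in a projective space of any dimension, satisfies one of the following.
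\begin{enumerate}
\item[(a)] All but at most $c$ of its flags are collinear.
\item[(b)] All but at most $c$ of its flags form a conic configuration.
\item[(c)] It has the matrix of a Fermat configuration.
\item[(d)] Its points lie on two coplanar lines. After removing at most two flags, its trace on their plane is a Fermat or Dickson configuration on these two lines.
\end{enumerate}
\end{theorem}

\begin{proof}
Otherwise there is, for each $n$, an admissible $S_n$ for which the statement fails with $c=n$. Replace $S_n$ by its trace on its span. By Proposition \ref{prop span} the span has dimension at most $9$. Passing to a subsequence, we may assume that all $S_n$ span the same $\PP^N$. By Remark \ref{rem realize}, Section \ref{section limits} applies. The ultraproduct $S$ is infinite and separated.

Each positive-dimensional component of the closure of $S$ meets $S$ in a branch. These finitely many branches contain all but finitely many flags. If they all have the same support, then by Proposition \ref{prop branch} the set $S$ satisfies (a) or (b) with some finite constant. The same then holds for infinitely many $S_n$, a contradiction.

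So by Proposition \ref{prop two}, there are two lines each containing infinitely many points of $S$. In particular, $S_n$ contains six collinear flags for infinitely many $n$. Proposition \ref{prop span} forces $N=2$. By Proposition \ref{prop coplanar}, the set $S$ consists of Fermat flags for some basis or satisfies (d). These are first-order statements, so (c) or (d) holds for infinitely many $S_n$. This is again a contradiction.
\end{proof}

We turn to the set of all star points, which need not be separated.

\begin{theorem}\label{thm all}
For each $N\geq2$ there is a constant $c(N)$ with the following property. Let $X\subset\PP(V)=\PP^N$ be a smooth hypersurface of any degree $d\geq3$. After removing at most $c(N)$ of them, the star flags of $X$ can be divided into blocks $B_1,\ldots,B_r$, with points in subspaces $\PP(E_1),\ldots,\PP(E_r)$, such that:
\begin{enumerate}
\item[(i)] the sum $E_1+\cdots+E_r\subset V$ is direct;
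\item[(ii)] every line joining points of two different blocks lies on $X$;
\item[(iii)] for each $i$, either $\dim E_i=2$; or $\dim E_i=3$ and the trace of $B_i$ on $\PP(E_i)$ is a conic or Dickson configuration; or $\dim E_i\geq3$ and this trace consists of Fermat flags for a basis of $E_i$.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $S$ be the ultraproduct of the sets of all star flags of any sequence of smooth hypersurfaces in $\PP^N$. As in the previous proof, it suffices to prove the statement for $S$ with finitely many exceptions. By Lemma \ref{lem incident}(i), condition (ii) is to be read as $a_{xy}=0$. By a component we mean a positive-dimensional component of the closure of $S$.

Call two components $Z,Z'$ \textit{orthogonal} if $a_{xy}$ vanishes identically on $Z\times Z'$. By Lemma \ref{lem incident} this relation is symmetric, and no component is orthogonal to itself.

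Any collection of pairwise non-orthogonal components contains a dense separated subset of $S$. To construct it, choose flags of $S$ one at a time, cycling through the components. We require a new flag $x\in Z$ to satisfy $a_{yx}\neq0$ for all earlier $y$, and we require that $l_x$ does not vanish on all points of any component in the collection. These are nonempty open conditions on $Z$. Also take a form of lowest degree that vanishes on the earlier flags of $Z$ but not on $Z$, and choose $x$ outside its zero set. This makes the resulting set dense.

By Proposition \ref{prop branch}, each component has a line or a conic as its support. Whether $Z$ and $Z'$ are orthogonal depends only on $Z$ and the support of $Z'$. By symmetry, it depends only on the two supports. So components with the same support are not orthogonal. Call two different supports \textit{linked} if the components over them are not orthogonal. The blocks will correspond to the connected components of this relation, so (ii) will hold.

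By Proposition \ref{prop two}, a conic is linked to nothing. By Lemma \ref{lem basic}(ii), the hyperplanes over it contain a fixed complement of its plane, so its flags form a conic configuration.

Let $L,L'$ be linked lines. Apply Propositions \ref{prop two} and \ref{prop coplanar} and Lemma \ref{lem basic}(ii) to a separated set that is dense in all components over $L$ and $L'$. We find that the lines span a plane, and that there is exactly one component over each of them. These two components are the curves of Fermat flags on two sides of a triangle, or the two curves of Dickson flags. Their hyperplanes contain a fixed complement of the plane. The hyperplanes over $L$ form a pencil in the Fermat case only, so all links of $L$ have the same type.

For general $o$ over $L$ and $y$ over $L'$, the function $t(o,\cdot,y)$ on the curve over $L$ has one zero and one pole. In the Fermat case these are the two vertices on $L$. In the Dickson case they are $a=0$ and $a=\infty$. By Lemma \ref{lem units}(i),
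\begin{equation}\label{eq pair}
\text{this pair of points does not depend on the line $L'$ linked to $L$.}
\end{equation}

Suppose that $L$ has Dickson links with $L'$ and $L''$. Take general flags $o,x_1,x$ over $L$ and $y$ over $L'$, with $x_1$ at the origin of the coordinates. Then $v_x=0$ and $\varphi_x\neq0$. The reflections $R_{x_1y}$ and $R_{xy}$ have the same root $v_y$, hence the same mirror. By \eqref{eq R}, this mirror is $\ker\varphi_x$. The same holds for a general $y''$ over $L''$. Since the mirror determines the root line in $\Aut(h_o)$, the vectors $v_y$ and $v_{y''}$ are proportional. So $L$, $L'$ and $L''$ lie in one plane. Now \eqref{eq pair} gives $L'=Z(\ev_0)=L''$. Thus a Dickson pair is a whole block. Its sets $A$ and $B$ are disjoint, because distinct star points have distinct tangent hyperplanes.

Finally consider a block with Fermat links. For a line $L$ in it, let $\pi_L$ be the projection of $V$ onto $L$ along the axis of its pencil of hyperplanes. The two vertices in \eqref{eq pair} split $\pi_L$ into two orthogonal idempotents of rank one. If $L$ and $L'$ are linked, then $\pi_L=\varepsilon_0+\varepsilon_1$ and $\pi_{L'}=\varepsilon_1+\varepsilon_2$, where the $\varepsilon_i=e_i\otimes X_i$ are orthogonal. If they are different and not linked, then $\pi_L\pi_{L'}=\pi_{L'}\pi_L=0$. So any two of these idempotents are equal or orthogonal. Their images give a basis of the span of the block, for which all but finitely many of its flags are Fermat flags. This proves (iii).

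In each case, the linear forms of a block have no common nonzero zero on its span. They vanish on the spans of all other blocks. This proves (i).
\end{proof}

The Fermat hypersurface has $d\binom{N+1}{2}$ star points \cite[Example 2.13]{CC}. About half of this number already forces a special equation.

\begin{corollary}\label{cor split}
Let $X\subset\PP^N$ be smooth of degree $d\geq3$, with more than $\frac d2\binom{N+1}{2}+c(N)$ star points. Then in suitable coordinates its equation is
$$f(X_0,X_1,X_2)+g(X_3,\ldots,X_N)=0,$$
where $Z(f)$ is a Fermat curve or a Dickson curve.
\end{corollary}

\begin{proof}
Suppose that in every Fermat or Dickson block, any two of the lines that meet carry at most $d$ flags together. A block with $\dim E_i=2$ has at most $d$ flags. A block with $\dim E_i=n\geq3$ has at most $\frac d2\binom n2$ flags. For conics this follows from Example \ref{ex conic}, and for Fermat blocks it follows by averaging over all pairs of adjacent edges. Since $\sum\dim E_i\leq N+1$, the blocks have at most $\frac d2\binom{N+1}2$ flags in total. This contradicts the assumption.

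So $X=Z(F)$ has more than $d$ star flags whose trace is a Fermat or Dickson configuration on two lines. Write $V=E\oplus K$ as in Lemma \ref{lem basic}. The holonomy group is cyclic, of some order $m$, and acts on $W=\CC\oplus K$ by scaling the first coordinate $\rho$. Each line carries at most $m$ flags, so $m>d/2$. Hence $h_o=\rho^mg_1(w)+g(w)$, where $g_1\neq0$ because $h_o$ is nonsingular. In particular, $m\leq d$.

Let $f$ be the form \eqref{eq Fermat} or \eqref{eq Dickson} of degree $m$ on $E$, scaled so that it induces $\rho^m$. By the uniqueness in Theorem \ref{thm holonomy}, $F=fg_1+g$. If $m<d$, then $F$ is singular along $Z(f)\subset\PP(E)$. So $m=d$ and $g_1$ is constant.
\end{proof}

\section{Special case : plane curves} \label{section plane}

Let $c\geq3$ be a constant as in Theorem \ref{thm main}. We write $\mu_d$ for the group of $d$th roots of unity.

\begin{theorem}\label{thm plane}
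Let $X=Z(F)$ be a smooth plane curve of degree $d\geq3$ with exactly $e$ total inflection points, and assume $e>d+c$. Then in suitable coordinates one of the following holds.
\begin{enumerate}
\item[(i)] $e=3d$ and $X$ is the Fermat curve.
\item[(ii)] $e=2d$ and $F=X_2^d-D_d+\lambda X_0^d$ with $\lambda\neq0,1$.
\item[(iii)] $e=d+m$, where $d=km$ and $k\geq3$, and $F=f(X_0^m,X_1^m,X_2^m)$. Here $f$ is the form of degree $k$, unique up to a scalar, that Theorem \ref{thm holonomy} attaches to the Fermat configuration of nonempty sets $A_0,A_1,A_2\subset\mu_k$ with
$$|A_0|+|A_1|+|A_2|=k+1\qquad\text{and}\qquad1\notin A_0A_1A_2.$$
\end{enumerate}
\end{theorem}

\begin{proof}
Since $X$ contains no line, its star flags form an admissible configuration $S$. The space $W_o$ has dimension one, so all triple ratios lie in $\mu_d$. By Example \ref{ex conic}, cases (a) and (b) of Theorem \ref{thm main} do not occur.

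In case (c), the matrix of $S$ has rank three. A Fermat configuration with at least four flags, on at least three edges through one vertex, has a matrix of rank at least four. So the edges lie in a triangle, and $S$ itself consists of Fermat flags for a basis of $V$.

In case (d), the Fermat or Dickson part of $S$ has more than $d$ flags. Suppose it is of Dickson type. By uniqueness, $X$ is the curve \eqref{eq Dickson} with $m=d$, and rescaling $s$ makes $\alpha=1$. Each of the two lines contains $d$ total inflection points, and $S$ lies on these lines. This gives (ii).

Suppose that we have a Fermat configuration, in case (c) or (d), that is not twisted in degree $d$. By uniqueness, $X$ is the curve \eqref{eq Fermat}. This gives (i).

In the remaining case, all of $S$ is a twisted configuration. After rescaling the coordinates, it is given by nonempty sets $A_0',A_1',A_2'\subset\mu_d$ whose product $\Sigma=A_0'A_1'A_2'$ does not contain $1$. Let $H=\mu_m$ be the stabilizer of $\Sigma$ in $\mu_d$. The sets $A_i'H$ have the same product $\Sigma$. By Example \ref{ex Fermat}, they define an admissible configuration with holonomy in $\mu_d$. Theorem \ref{thm holonomy} gives a form of degree $d$ for this larger configuration. Since $e>d$, this form is a multiple of $F$. Hence $A_i'H=A_i'$, and $m$ divides $e$.

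Kneser's theorem \cite{Kne} states that for nonempty subsets of a finite abelian group, with product $\Sigma$ and stabilizer $H$ as here,
$$|\Sigma|\geq|A_0'H|+|A_1'H|+|A_2'H|-2|H|.$$
As $\Sigma$ is disjoint from $H$, we get $d-m\geq e-2m$. Now $e$ and $d$ are multiples of $m$ with $d<e\leq d+m$, so $e=d+m$.

The diagonal matrices with entries in $H$ preserve $S$, so they preserve $F$ up to scalars. The monomial $X_2^d$ occurs in $F$, since $F$ restricts to a nonzero multiple of it on the lines $X_0=aX_1$ with $a\in A_0'$. So these matrices fix $F$, and $F=f(X_0^m,X_1^m,X_2^m)$. The form $f$ has degree $k=d/m$ and belongs to the sets $A_i=\{a^m\,|\,a\in A_i'\}$.

Clearly $k\neq1$. If $k=2$, the three sets are $\{a\}$, $\{b\}$ and $\{-ab\}$ with $a,b=\pm1$. Then $f$ is a multiple of $(X_0-aX_1+abX_2)^2$ by uniqueness, and $X$ is singular. So $k\geq3$.
\end{proof}

All curves in (i) and (ii) are smooth. The last example shows that the series (iii) is really infinite.

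\begin{example}
Let $k\geq3$ be odd and put
$$f=X_1^k+(X_0-2X_1+X_2)\,\frac{X_0^k-X_2^k}{X_0-X_2}.$$
This form restricts to $X_2^k$ on $X_0=X_1$ and to $X_0^k$ on $X_1=X_2$. For $\zeta\in\mu_k\setminus\{1\}$, it restricts to $X_1^k$ on $X_2=\zeta X_0$. So it belongs to $A_0=A_1=\{1\}$ and $A_2=\mu_k\setminus\{1\}$.

Modulo $2$, the form $f$ is $X_0^k+X_1^k+X_2^k$. Hence $Z(f)$ is smooth, meets the sides of the coordinate triangle transversally and avoids its vertices. Therefore $X=Z(f(X_0^m,X_1^m,X_2^m))$ is a smooth curve of degree $d=km$. It has the $d+m$ total inflection points given by the sets $\mu_m$, $\mu_m$ and $\mu_d\setminus\mu_m$.

If $m>c$, it has no others. Indeed, each side carries more than three of these points, so the proof above shows that all star flags of $X$ form a twisted configuration for the same triangle. None of the three sets can be enlarged inside $\mu_d$ without making $1$ a product. Thus for every odd $k\geq3$, there are smooth plane curves of arbitrarily large degree $d$ with exactly $d+d/k$ total inflection points.
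\end{example}

\begin{thebibliography}{KKPR}

\bibitem[ACM]{ACM} E. Artal Bartolo, J.I. Cogolludo-Agust\'{\i}n and J. Mart\'{\i}n-Morales, \textit{Triangular curves and cyclotomic Zariski tuples}, arXiv:1904.09305.

\bibitem[CC]{CC} F. Cools and M. Coppens, \textit{Star points on smooth hypersurfaces}, arXiv:0903.2005.

\bibitem[Eve]{Eve} J.-H. Evertse, \textit{The number of solutions of linear equations in roots of unity}, Acta Arith. \textbf{89} (1999), 45--51.

\bibitem[GT]{GT} B. Green and T. Tao, \textit{On sets defining few ordinary lines}, Discrete Comput. Geom. \textbf{50} (2013), 409--468.

\bibitem[KKPR]{KKPR} K.S. Kedlaya, A. Kolpakov, B. Poonen and M. Rubinstein, \textit{Space vectors forming rational angles}, arXiv:2011.14232.

\bibitem[Kne]{Kne} M. Kneser, \textit{Absch\"atzung der asymptotischen Dichte von Summenmengen}, Math. Z. \textbf{58} (1953), 459--484.

\bibitem[Lau]{Lau} M. Laurent, \textit{\'Equations diophantiennes exponentielles}, Invent. Math. \textbf{78} (1984), 299--327.

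\bibitem[ST]{ST} G.C. Shephard and J.A. Todd, \textit{Finite unitary reflection groups}, Canad. J. Math. \textbf{6} (1954), 274--304.

\bibitem[Shi]{Shi} T. Shirane, \textit{Connected numbers and the embedded topology of plane curves}, arXiv:1705.02803.

\bibitem[Ver]{Ver} A.M. Vermeulen, \textit{Weierstrass points of weight two on curves of genus three}, thesis, Universiteit van Amsterdam, 1983.

\end{thebibliography}

\end{document}
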